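\documentclass[11pt,a4paper]{amsart}

\title{Practical numbers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intpart}[1]{\left\lfloor#1\right\rfloor}

\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
A positive integer $n$ is practical if each of $1,\ldots,n$ is a sum of distinct divisors of $n$.
We prove that the interval $[x-x^{17/40+\eps},x]$ contains a practical number, for every $\eps>0$
and all sufficiently large $x$. The exponent $17/40=0.425$ improves on the exponent $0.4872$ of
Weingartner, and the proof uses no estimates for exponential sums.
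\end{abstract}

\maketitle

\section{Introduction}
A positive integer $n$ is called \emph{practical} if every positive integer $m\leq n$ can be written
as a sum of distinct divisors of $n$. The sequence of practical numbers begins
\begin{equation*}
1,\ 2,\ 4,\ 6,\ 8,\ 12,\ 16,\ 18,\ 20,\ 24,\ 28,\ 30,\ \ldots
\end{equation*}
These numbers were named by Srinivasan~\cite{Sri}, and were characterized in terms of their prime
factors by Stewart~\cite{Ste} and Sierpi\'nski~\cite{Sie}. In several respects they behave like the
primes. For example, Melfi~\cite{Mel2} showed that every even positive integer is a sum of two of
them. Also, after work of Tenenbaum~\cite{Ten} and Saias~\cite{Sai}, Weingartner~\cite{Wei1} proved
that
\begin{equation}\label{equ:count}
\#\{n\leq x : n \text{ is practical}\}\sim \frac{Cx}{\log x}
\end{equation}
as $x\to+\infty$, for some constant $C>0$.

This paper concerns the gaps between practical numbers. Let $\vartheta$ be the infimum of the
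exponents $\theta>0$ such that $[x-x^\theta,x]$ contains a practical number for all large $x$. The
average gap is logarithmic, by~\eqref{equ:count}, and one expects that $\vartheta=0$.

Hausman and Shapiro~\cite{HS} proved that a practical number lies between any two consecutive
squares, so that $\vartheta\leq 1/2$, and Melfi~\cite{Mel1} shortened their interval by a factor of
order $\sqrt{\log\log x}$. A power saving was obtained by Weingartner~\cite{Wei2}, who used the
theory of exponent pairs to prove
\begin{equation}\label{equ:previous}
\vartheta\leq 0.4872 .
\end{equation}
To our knowledge, this is the best bound in the literature. Under the exponent pair conjecture, his
method gives $\vartheta\leq 5/12=0.4166\ldots$

We prove unconditionally that $\vartheta\leq 17/40=0.425$, in the following form.
\begin{thm}\label{thm:main}
For every $\eps>0$, the interval
\begin{equation}\label{equ:interval}
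\big[x-x^{17/40+\eps},\,x\big]
\end{equation}
contains at least $x^{3/20}$ practical numbers, as soon as $x$ is large enough in terms of $\eps$.
\end{thm}
This does not determine $\vartheta$, and the problem of showing that $\vartheta=0$ remains open.
Moreover, the lower bound $x^{3/20}$ is much smaller than the expected number of practical numbers
in~\eqref{equ:interval}, because we construct only numbers of a special shape.

These numbers are products $dbc$, where $d$ is a practical number of size about $x^{1/10}$ and
$(b,c)$ is a lattice point close to the hyperbola $bc=x/d$. We take the points on a line $c=U-kb$
which is almost tangent to the hyperbola. This is in the spirit of the differences of squares used by
Friedlander and Lagarias~\cite{FL} to find smooth numbers in short intervals, and of Lehman's
factoring method~\cite{Leh}. The line is almost tangent when the integer $U$ is slightly larger than
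$2\sqrt{kx/d}$. We choose $k=j^2$, which makes this quantity linear in $j$, so that Dirichlet's
approximation theorem applies. We need to control both the size of $j$ and the sign of the error,
and we achieve this by letting $d$ vary and counting divisors.

The factors $b$ and $c$ have sizes about $x^{2/5}$ and $x^{1/2}$, far too large to ensure that $dbc$
is practical. However, they are both linear functions on a range of about $x^{1/10}$ consecutive
integers. Imposing congruences on this range would supply small prime factors with a product of about
$x^{1/10}$ in total. Averaging in the manner of Chebyshev supplies that much for \emph{each} of $b$
and $c$, and this turns out to be enough.

\subsection*{Notation}
The symbols $O$, $o$, $\ll$ and $\gg$ have their standard meanings, and subscripts list the
parameters on which the implied constants may depend. The letter $p$ always denotes a prime. We write
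$\tau(n)$ for the number of positive divisors of $n$, and we shall use the classical bound
$\tau(n)\ll_\delta n^\delta$, valid for every $\delta>0$. For $y\in\R$, we let $\intpart{y}$ be the
integer part of $y$ and $\|y\|$ the distance from $y$ to the nearest integer.

\section{Integers with dense divisors}
We say that a positive integer $n$ is \emph{dense} if, for every real $y\in[1,n]$, it has a divisor
in $(y/2,y]$. Equivalently, the ratio of any two consecutive divisors of $n$ is at most $2$. These
integers were studied in~\cite{Ten,Sai}, and our construction applies directly to them.
\begin{thm}\label{thm:dense}
For every $\eps>0$, the interval~\eqref{equ:interval} contains at least $x^{3/20}$ dense integers,
as soon as $x$ is large enough in terms of $\eps$.
\end{thm}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:dense}, it suffices to recall why a dense integer $n$ is practical. Given
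$1\leq m\leq n$, pick a divisor $e$ of $n$ in $(m/2,m]$. By induction on $m$, the integer $m-e$ is a
(possibly empty) sum of distinct divisors of $n$. None of them equals $e$, because $m-e<e$.
\end{proof}

We turn to the proof of Theorem~\ref{thm:dense}. Dense integers will be built one factor at a time,
by the following standard observation.
\begin{lem}\label{lem:multiply}
If $n$ is dense and $m$ is a positive integer with $m\leq n$, then $mn$ is dense.
\end{lem}
\begin{proof}
Let $y\in[1,mn]$. If $y\leq n$, then $n$ has a divisor in $(y/2,y]$. Otherwise $y/m\in[1,n]$, so $n$
has a divisor $e$ in $(y/(2m),y/m]$, and $me$ is a divisor of $mn$ in $(y/2,y]$.
\end{proof}
For positive integers $T$ and $n$, define
\begin{equation*}
s_T(n):=\prod_{\substack{p\,\mid\, n\\ p\,\leq\, T}}p .
\end{equation*}
The next lemma is Chebyshev's classical argument, applied to an arithmetic progression.
\begin{lem}\label{lem:average}
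Let $I$ be a set of $T\geq 2$ consecutive integers, and let $A\neq 0$ and $B$ be integers such that
$Ab+B\geq 1$ for all $b\in I$. Then
\begin{equation*}
\frac1T\sum_{b\,\in\, I}\log s_T(Ab+B)\geq \log T-O\big(\log\log(16|A|)\big),
\end{equation*}
with an absolute implied constant.
\end{lem}
\begin{proof}
A prime $p\nmid A$ divides $Ab+B$ for at least $T/p-1$ values of $b\in I$. Hence the left-hand side
is at least
\begin{equation*}
\sum_{p\,\leq\, T}\frac{\log p}{p}-\frac1T\sum_{p\,\leq\, T}\log p
-\sum_{p\,\mid\, A}\frac{\log p}{p}.
\end{equation*}
By the estimates of Mertens and Chebyshev, the first term is $\log T+O(1)$ and the second is $O(1)$.
For the third, setting $y:=\log(16|A|)$, we have
\begin{equation*}
\sum_{p\,\mid\, A}\frac{\log p}{p}
\leq\sum_{p\,\leq\, y}\frac{\log p}{p}+\frac{\log |A|}{y}=\log y+O(1).\qedhere
\end{equation*}
\end{proof}
From now on we fix $\eta\in(0,1/100)$, we assume that $x$ is sufficiently large in terms of $\eta$,
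and we put
\begin{equation}\label{equ:parameters}
z:=x^{\eta},\qquad W:=x^{1/20},\qquad T:=\intpart{zx^{1/10}}.
\end{equation}
The following lemma provides the progressions to which Lemma~\ref{lem:average} will be applied. It is
proved in Section~\ref{sec:lines}.
\begin{lem}\label{lem:lines}
There are $\gg_\eta W$ dense integers $d>zx^{1/10}$ for which one can find positive integers
$k\leq x$ and $U$, and a set $I$ of $T$ consecutive integers, such that
\begin{equation}\label{equ:sizes}
1\leq b\leq x^{2/5},\qquad 1\leq U-kb\leq \tfrac12 x^{1/2}
\end{equation}
and
\begin{equation}\label{equ:close}
0\leq x-db(U-kb)\leq 40z^3x^{17/40}
\end{equation}
for all $b\in I$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We may assume $\eps<1/25$, and we take $\eta:=\eps/4$. Let $d,k,U,I$ be as in
Lemma~\ref{lem:lines}. For $b\in I$ we write $c:=U-kb$, and we abbreviate $s_T$ to $s$.
By~\eqref{equ:close}, all the products $dbc$ lie in the interval~\eqref{equ:interval}.

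Let $\kappa$ be the proportion of $b\in I$ such that
\begin{equation}\label{equ:good}
s(b)^2s(c)\geq x^{3/10}.
\end{equation}
Applying Lemma~\ref{lem:average} to each of the linear forms $b$ and $U-kb$, we get
\begin{equation*}
\frac1T\sum_{b\,\in\, I}\log\big(s(b)^2s(c)\big)
\geq 3\log T-O(\log\log x)\geq\Big(\frac3{10}+2\eta\Big)\log x .
\end{equation*}
On the other hand, \eqref{equ:sizes} gives $s(b)^2s(c)\leq b^2c\leq x^{13/10}$ for every $b\in I$,
so the same average is at most
\begin{equation*}
\Big((1-\kappa)\frac3{10}+\kappa\frac{13}{10}\Big)\log x=\Big(\frac3{10}+\kappa\Big)\log x .
\end{equation*}
Therefore $\kappa\geq2\eta$.

We now show that $dbc$ is dense whenever~\eqref{equ:good} holds. First, $d$ is dense and every prime
factor of $s(b)s(c)$ is at most $T\leq d$. Multiplying by these primes one at a time, with
multiplicity, we see from Lemma~\ref{lem:multiply} that $d\,s(b)s(c)$ is dense. Second,
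by~\eqref{equ:sizes} and~\eqref{equ:good},
\begin{equation*}
\frac{b}{s(b)}\leq\frac{x^{2/5}}{s(b)}\leq x^{1/10}s(b)s(c)\leq d\,s(b)s(c),
\end{equation*}
so Lemma~\ref{lem:multiply} shows that $db\,s(c)$ is dense. Third, from $dbc\geq x/2$ and
$c\leq\frac12x^{1/2}$ we obtain
\begin{equation*}
db\,s(c)\geq db\geq x^{1/2}\geq \frac{c}{s(c)} .
\end{equation*}
A last application of Lemma~\ref{lem:multiply} shows that $dbc$ is dense.

We have thus found $\gg_\eta WT\gg x^{3/20+\eta}$ pairs $(d,b)$, each giving a dense integer $n=dbc$
in~\eqref{equ:interval}. Since $d$ and $b$ divide $n$, a given $n$ comes from at most
$\tau(n)^2\ll_\eta x^{\eta/2}$ pairs. Hence the interval contains $\gg_\eta x^{3/20+\eta/2}$ dense
integers, which is more than $x^{3/20}$ for large $x$.
\end{proof}

\section{The choice of $d$, $k$ and $U$}\label{sec:lines}
It remains to prove Lemma~\ref{lem:lines}. We keep the notation~\eqref{equ:parameters}. Let $d_0$ be
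the power of $2$ in $(z,2z]$, and put
\begin{equation*}
\beta:=2\sqrt{x/d_0}.
\end{equation*}
We shall take $d=d_0w^2$ and $k=j^2$, for suitable integers $w,j\in(W,2W]$. With this choice,
\begin{equation}\label{equ:linear}
2\sqrt{kx/d}=\frac{j\beta}{w}.
\end{equation}
In Section~\ref{sec:approx} we choose $w$ and $j$ so that~\eqref{equ:linear} lies just below an
integer $U$. In Section~\ref{sec:tangent} we check that the line $c=U-kb$ stays close to the
hyperbola $bc=x/d$ for $T$ consecutive values of $b$.

\subsection{A one-sided approximation}\label{sec:approx}
The aim of this subsection is the following lemma.
\begin{lem}\label{lem:onesided}
There are $\gg_\eta W$ integers $w\in(W,2W]$, having no prime factor larger than $z$, for which one
can find integers $j\in(W,2W]$ and $U$ with
\begin{equation}\label{equ:onesided}
0<U-\frac{j\beta}{w}\leq\frac{5z}{W}.
\end{equation}
\end{lem}
The obstacle to~\eqref{equ:onesided} is that $\beta/w$ may be very close to a rational number with a
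small denominator. Accordingly, define
\begin{equation*}
\mathcal{E}:=\big\{w\in\N\cap(W,2W] : \|q\beta/w\|\leq 1/W
\text{ for some positive integer } q\leq W/z\big\}.
\end{equation*}
We bound $\#\mathcal{E}$ by counting divisors of the integers near $q\beta$. This way of counting the
$n$ for which $\|y/n\|$ is small is used by Bettin, Molteni and Sanna in~\cite[\S3.1]{BMS}.
\begin{lem}\label{lem:exceptional}
We have $\#\mathcal{E}\ll_\eta Wz^{-1/2}$.
\end{lem}
\begin{proof}
Let $w\in\mathcal{E}$, and let $q$ be as in the definition of $\mathcal{E}$. Then $w$ divides an
integer $m$ such that
\begin{equation*}
|m-q\beta|\leq w/W\leq 2 .
\end{equation*}
Since $3\leq q\beta\leq 2Wx^{1/2}$, we have $1\leq m\leq x$. For each $q$ there are at most five such
integers $m$, and therefore
\begin{equation*}
\#\mathcal{E}\leq\frac{5W}{z}\max_{1\,\leq\, m\,\leq\, x}\tau(m)
\ll_\eta\frac{W}{z}\,x^{\eta/2}=Wz^{-1/2}.\qedhere
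\end{equation*}
\end{proof}
\begin{proof}[Proof of Lemma~\ref{lem:onesided}]
Dickman's theorem (see~\cite[Ch.~III.5]{TenBook}) states that the number of positive integers up to
$y$ with no prime factor larger than $y^{1/u}$ is $(\rho(u)+o(1))y$ as $y\to+\infty$, uniformly for
$u$ in any compact subset of $[1,+\infty)$, where $\rho$ is a continuous positive function. We apply
it with $y=W$ and $y=2W$, choosing $u$ so that $y^{1/u}=z$. It follows that $(W,2W]$ contains
\begin{equation*}
\Big(\rho\Big(\frac1{20\eta}\Big)+o(1)\Big)W
\end{equation*}
integers with no prime factor larger than $z$. By Lemma~\ref{lem:exceptional}, $\gg_\eta W$ of them
lie outside $\mathcal{E}$.

Let $w$ be one of these, and put $\alpha:=\beta/w$. By Dirichlet's approximation theorem there are
coprime integers $a$ and $q$ with
\begin{equation*}
1\leq q\leq W\qquad\text{and}\qquad|q\alpha-a|\leq 1/W .
\end{equation*}
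Since $w\notin\mathcal{E}$, we have $q>W/z$. The interval $(W,2W]$ contains at least
$\intpart{W}\geq q$ consecutive integers, so it contains an integer $j$ with $ja\equiv-3\pmod q$. Let
$U$ be the integer $(ja+3)/q$. Then
\begin{equation*}
U-j\alpha=\frac{3-j(q\alpha-a)}{q}\in\Big[\frac1q,\frac5q\Big],
\end{equation*}
because $|j(q\alpha-a)|\leq2$. As $5/q<5z/W$, this proves~\eqref{equ:onesided}.
\end{proof}

\subsection{An almost tangent line}\label{sec:tangent}
We can now complete the construction.
\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Let $w,j,U$ be given by Lemma~\ref{lem:onesided}, and set $d:=d_0w^2$ and $k:=j^2$. Distinct values
of $w$ give distinct values of $d$, and we have
\begin{equation}\label{equ:dk}
zx^{1/10}<d\leq 8zx^{1/10},\qquad x^{1/10}<k\leq4x^{1/10}.
\end{equation}
The integer $d_0$ is dense, being a power of $2$, and every prime factor of $w$ is at most $z<d_0$.
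Hence $d$ is dense, by repeated use of Lemma~\ref{lem:multiply}.

Since $j\beta/w\leq 2\beta\leq4\sqrt{x/z}$, the inequalities~\eqref{equ:onesided} give
\begin{equation}\label{equ:U}
0<\frac{j\beta}{w}<U\leq\tfrac12x^{1/2}.
\end{equation}
By~\eqref{equ:linear}, the quadratic equation $b(U-kb)=x/d$ has discriminant
\begin{equation*}
\Delta:=U^2-\frac{4kx}{d}=\Big(U-\frac{j\beta}{w}\Big)\Big(U+\frac{j\beta}{w}\Big).
\end{equation*}
Thus~\eqref{equ:onesided} and~\eqref{equ:U} yield
\begin{equation}\label{equ:Delta}
0<\Delta\leq 5zx^{9/20}\leq z^2x^{9/20}.
\end{equation}
Let $b_0:=(U-\sqrt{\Delta})/(2k)$ be the smaller root of the equation, and define
\begin{equation*}
I:=\big\{\intpart{b_0}-T+1,\ldots,\intpart{b_0}\big\}.
\end{equation*}
Every $b\in I$ can be written as $b=b_0-t$ with $0\leq t<T$. Since $U-2kb_0=\sqrt{\Delta}$, we have
the identity
\begin{equation*}
x-db(U-kb)=d\big(t\sqrt{\Delta}+kt^2\big).
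\end{equation*}
The right-hand side is nonnegative. By~\eqref{equ:dk}, \eqref{equ:Delta} and $T\leq zx^{1/10}$, it is
at most
\begin{equation*}
8zx^{1/10}\big(z^2x^{13/40}+4z^2x^{3/10}\big)\leq40z^3x^{17/40}.
\end{equation*}
This proves~\eqref{equ:close}.

Finally, for $b\in I$ we have $b\leq b_0<U/(2k)$. This gives $U-kb>0$ and, by~\eqref{equ:dk}
and~\eqref{equ:U}, also $b\leq x^{2/5}$. The product $db(U-kb)$ is positive by~\eqref{equ:close},
so $b\geq1$, and then $U-kb\leq U\leq\frac12x^{1/2}$. This proves~\eqref{equ:sizes}.
\end{proof}

\begin{remark}
We indicate where the exponent comes from, ignoring powers of $z$. Take $d$, $k$ and $T$ of size
$x^\delta$, so that $b$ has size $x^{1/2-\delta}$ and $\sqrt\Delta$ has size $x^{1/4-\delta/4}$. The
main term $dT\sqrt\Delta$ in the distance from $x$ is then $x^{1/4+7\delta/4}$. The proof of
Theorem~\ref{thm:dense} requires $dT^3\geq b$, that is, $\delta\geq1/10$, and $\delta=1/10$ gives
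$17/40$.
\end{remark}

\end{document}
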